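# Embeddings of decomposition spaces with arbitrary coverings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voigtlaender characterized embeddings between decomposition spaces when one frequency covering is almost subordinate to the other, under further restrictions on the exponents or on the coverings. We remove subordinateness. For two arbitrary almost structured coverings and an explicit set of exponents, we show that the embedding is equivalent to a discrete inequality on the intersection graph of the coverings. In dimension at least two, this set is exactly the set of exponents, endpoints included, for which the embedding is determined by the shapes, the weights and the intersection pattern. Under a local homogeneity hypothesis that still does not require subordinateness, we obtain a closed formula for all exponents. This determines all embeddings between wave packet smoothness spaces.

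## 1. Introduction

### 1.1 Setting

We follow [V]. Let $B$ be the unit ball of $\mathbb R^d$. For a family $\mathcal Q=(Q_i)_{i\in I}$, put $i^*=\{k:Q_k\cap Q_i\ne\emptyset\}$. Let $i^{n*}$ be the $n$-fold iterate of this operation, and let $Q_i^{n*}=\bigcup_{k\in i^{n*}}Q_k$.

The family is an *almost structured covering* of the open set $\mathcal O=\bigcup_i Q_i$ if $Q_i=T_iQ_i'+b_i$ with $T_i$ invertible and the following hold.

- $\sup_i\#i^*<\infty$ and $\sup_i\sup_{k\in i^*}\|T_i^{-1}T_k\|<\infty$.
- There are open sets $Q_i''$ with $\overline{Q_i''}\subset Q_i'$ such that the sets $T_iQ_i''+b_i$ still cover $\mathcal O$.
- The sets $Q_i'$ are nonempty, open and bounded, and only finitely many pairs $(Q_i',Q_i'')$ occur.

A weight $w$ is *moderate* if $w_i\approx w_k$ for $k\in i^*$. Fix a partition of unity $0\le\varphi_i\in C_c^\infty(Q_i)$ such that the functions $\varphi_i(T_i\cdot+b_i)$ are bounded in every $C^n$. One obtains it by normalizing cutoff functions for the pairs $(Q_i',Q_i'')$.

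Let $\mathcal P=(P_j=S_jP_j'+c_j)_{j\in J}$ be a second almost structured covering, of an open set $\mathcal O'$ that meets $\mathcal O$. Let $(\psi_j)$ be its partition of unity and $v$ a moderate weight. For $p_1,p_2,q_1,q_2\in(0,\infty]$, the decomposition spaces $\mathcal D(\mathcal Q,L^{p_1},\ell^{q_1}_w)$ and $\mathcal D(\mathcal P,L^{p_2},\ell^{q_2}_v)$ have the quasi-norms
$$\|f\|_{\mathcal Q}=\big\|(w_i\|\varphi_i(D)f\|_{p_1})_i\big\|_{\ell^{q_1}},\qquad \|f\|_{\mathcal P}=\big\|(v_j\|\psi_j(D)f\|_{p_2})_j\big\|_{\ell^{q_2}}.$$
Up to equivalence, these do not depend on the partitions of unity [V, Cor. 3.18].

Let $\mathfrak C\in[0,\infty]$ be the least constant such that $\|f\|_{\mathcal P}\le\mathfrak C\|f\|_{\mathcal Q}$ whenever $\hat f$ has compact support in $\mathcal O$. We say that *the embedding holds* if $\mathfrak C<\infty$. For $\mathcal O=\mathcal O'$ this is equivalent to the continuous inclusion of the two spaces (see §2). The embedding forces $p_1\le p_2$ [V, Lemma 6.1], so **we assume $p_1\le p_2$ throughout**.

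With the convention $p'=\infty$ for $p\le1$, put
$$s=\max\{p_1,p_1'\},\qquad r=\min\{p_2,p_2'\},\qquad \frac1t=\Big(\frac1{q_2}-\frac1{q_1}\Big)_+ .$$
Thus $r\le2\le s$.

### 1.2 Previous results

The covering $\mathcal Q$ is *almost subordinate* to $\mathcal P$ if, for a fixed $n$, every $Q_i$ lies in some $P_j^{n*}$. Voigtlaender [V, Thms. 7.2 and 7.4] characterizes the embedding in the following situations.

1. $\mathcal Q$ is almost subordinate to $\mathcal P$, and $p_2\in(0,2]\cup\{\infty\}$.
2. $\mathcal P$ is almost subordinate to $\mathcal Q$, and $p_1\in[2,\infty]$.
3. $\mathcal O=\mathcal O'$, one covering is almost subordinate to the other, and the finer covering and its weight are *relatively moderate*. This means that volumes and weights are essentially constant among the fine sets that meet a given coarse set.

Theorem 7.5 of [V] allows the direction of subordinateness to differ on two parts of the frequency domain. For coverings whose sets cross each other, [V] gives a sufficient condition (Thm. 5.6) and some necessary conditions (Thms. 6.13 and 6.17), but no characterization.

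To my knowledge, these are still the best general results. Embeddings between $\alpha$-modulation spaces [HW, GFWZ] fall under situation 3. Bytchenkoff and Voigtlaender [BV] characterize embeddings between the wave packet smoothness spaces $\mathcal W(\alpha_1,\beta_1)$ and $\mathcal W(\alpha_2,\beta_2)$ when the two parameter pairs are ordered coordinatewise. The coarse-geometric results of [FK] concern equality of spaces.

### 1.3 New results

Let $E=\{(i,j):Q_i\cap P_j\neq\emptyset\}$ be the set of edges of the intersection graph. For $(i,j)\in E$ put
$$\mu_{ij}=|T_iB\cap S_jB|,\qquad m_{ij}=\frac{v_j}{w_i}\,\mu_{ij}^{\frac1{p_1}-\frac1{p_2}}\Big(\frac{|Q_i|}{\mu_{ij}}\Big)^{(\frac1{p_1}-1)_+},$$
and set $m_{ij}=0$ off $E$. For $\sigma,\rho\in(0,\infty]$, let $K(\sigma,\rho)\in[0,\infty]$ be the least constant such that
$$\|(m_{ij}a_{ij})\|_{\ell^{q_2}_j\ell^\rho_i}\le K(\sigma,\rho)\,\|(a_{ij})\|_{\ell^{q_1}_i\ell^\sigma_j}\qquad\text{for all }a_{ij}\ge0. \tag{1.1}$$
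The norm written on the right in each subscript is taken first. By monotone convergence, it suffices to test finitely supported arrays. The constant $K(\sigma,\rho)$ is nondecreasing in $\sigma$ and nonincreasing in $\rho$.

Put $s_*=p_1$ if $p_1>1$, and $s_*=\infty$ if $p_1\le1$. Put $r_*=p_2$ if $p_2<\infty$, and $r_*=1$ if $p_2=\infty$.

**Theorem 1.** *For arbitrary almost structured coverings and all exponents,*
$$K(s_*,r_*)\lesssim\mathfrak C\lesssim K(s,r).$$

Consider the following two conditions on the exponents.

- **(A)** $p_2\notin(2,\infty)$, or $q_1<p_2'$, or $q_1=p_2'\le q_2$.
- **(B)** $p_1\notin(1,2)$, or $q_2>p_1'$, or $q_2=p_1'\ge q_1$.

**Theorem 2.** *If (A) and (B) hold, then $\mathfrak C\approx K(s,r)$ for arbitrary almost structured coverings and moderate weights. In particular, the embedding holds if and only if $K(s,r)<\infty$.*

The constant often simplifies. The first two formulas below are Lemma 7(a) and (b), and the third is immediate from $s=\infty$.

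- If $q_1\le\min\{q_2,r\}$, then $K(s,r)=\sup_i\|(m_{ij})_j\|_{\ell^u}$, where $1/u=(1/q_2-1/s)_+$.
- If $q_2\ge\max\{q_1,s\}$, then $K(s,r)=\sup_j\|(m_{ij})_i\|_{\ell^u}$, where $1/u=(1/r-1/q_1)_+$.
- If $p_1\le1$, then $K(s,r)^r$ is the norm of the matrix $(m_{ij}^r)$ from $\ell^{q_1/r}(I)$ to $\ell^{q_2/r}(J)$.

The range of exponents in Theorem 2 cannot be enlarged, even by changing the criterion.

**Theorem 3.** *Let $d\ge2$, and suppose that (A) or (B) fails. Then there are two pairs $(\mathcal Q,\mathcal P)$ and $(\tilde{\mathcal Q},\tilde{\mathcal P})$ of almost structured coverings of $\mathbb R^d$ by boxes, with the same index sets and the same moderate weights $w,v$, such that:*

1. *each $\tilde Q_i$ is a translate of $Q_i$, and each $\tilde P_j$ is a translate of $P_j$;*
2. *two sets from $\mathcal Q\cup\mathcal P$ meet if and only if the corresponding translates meet;*
3. *the embedding holds for $(\tilde{\mathcal Q},\tilde{\mathcal P})$ and fails for $(\mathcal Q,\mathcal P)$.*

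Thus, for $d\ge2$, **a criterion in terms of shapes, weights and intersection pattern exists if and only if (A) and (B) hold.** For the other exponents, such a criterion needs a hypothesis on the coverings. The next theorem provides one that does not require either covering to be subordinate to the other. Put
$$\mathfrak a=\max\Big\{0,\ \frac1{p_2}-\frac1{q_1},\ 1-\frac1{p_2}-\frac1{q_1}\Big\},\qquad \mathfrak b=\max\Big\{0,\ \frac1{q_2}-\frac1{p_1},\ \frac1{q_2}+\frac1{p_1}-1\Big\}.$$

**Theorem 4.** *Let $\mathcal O=\mathcal O'$, and let $\mathcal R=(R_k)$ be an almost structured covering of $\mathcal O$ such that:*

- *(i) $\mathcal Q$ and $\mathcal P$ are almost subordinate to $\mathcal R$;*
- *(ii) $|Q_i|$, $w_i$, $|P_j|$ and $v_j$ vary by a uniformly bounded factor among the sets that meet a given $R_k$;*
- *(iii) $|Q_i+P_j|\gtrsim|R_k|$ whenever $Q_i\cap P_j\cap R_k\ne\emptyset$.*

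*For each $k$ choose sets $Q_i$ and $P_j$ that meet $R_k$, and put*
$$\kappa_k=\frac{v_j}{w_i}\Big(\frac{|Q_i||P_j|}{|R_k|}\Big)^{\frac1{p_1}-\frac1{p_2}}\Big(\frac{|R_k|}{|Q_i|}\Big)^{\mathfrak a}\Big(\frac{|R_k|}{|P_j|}\Big)^{\mathfrak b}.$$
*Then $\mathfrak C\approx\|(\kappa_k)\|_{\ell^t}$ for all exponents.*

Situation 3 of §1.2 is the special case $\mathcal R=\mathcal P$ or $\mathcal R=\mathcal Q$.

**Corollary 5.** *For $h=1,2$ let $0\le\beta_h\le\alpha_h\le1$, $s_h\in\mathbb R$ and $\delta_h=\alpha_h+\beta_h$. Put $\delta=\max\{\alpha_1,\alpha_2\}+\max\{\beta_1,\beta_2\}$. Then $\mathcal W^{p_1,q_1}_{s_1}(\alpha_1,\beta_1)\hookrightarrow\mathcal W^{p_2,q_2}_{s_2}(\alpha_2,\beta_2)$ if and only if $p_1\le p_2$ and*
$$s_1-s_2\ \ge\ (\delta_1+\delta_2-\delta)\Big(\frac1{p_1}-\frac1{p_2}\Big)+(\delta-\delta_1)\mathfrak a+(\delta-\delta_2)\mathfrak b+\frac{2-\delta}{t},$$
*where the inequality must be strict if $q_1>q_2$.*

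The corollary is new when $(\alpha_1-\alpha_2)(\beta_1-\beta_2)<0$. An example is the curvelet-type scale $(1,\frac12)$ against the $\alpha$-modulation scale $(\alpha,\alpha)$ with $\frac12<\alpha<1$.

**Sources of ideas.** Almost orthogonality and testing on separated translates come from [V], and testing on bumps adapted to the coarse sets comes from [HW]. Lemma 7(c) is in the spirit of the Nikishin–Maurey–Pisier factorization theory [M, P]. Lemma 7(d) uses rounding by exponential clocks, as in [BNS]. Theorem 3 uses the classical $L^4$ estimate for Sidon sets [R].

## 2. Preliminaries

Implicit constants may depend on $d$, on the exponents, and on the constants in the hypotheses on the coverings, partitions and weights. They never depend on indices or on $f$. Note that $|Q_i|\approx|\det T_i|$ and $Q_i^{n*}\subset b_i+C_nT_iB$.

Call a function $\theta$ *$A$-adapted* if, for some $\xi_0$, the function $\theta(\xi_0+A\,\cdot)$ is supported in $CB$ and is bounded in every $C^n$, with uniform constants. We use five standard facts.

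**(F1)** (Nikol'skii's inequality.) If $\hat g$ is supported in a translate of $CAB$ and $p\le q$, then $\|g\|_q\lesssim|\det A|^{1/p-1/q}\|g\|_p$.

**(F2)** If $\theta$ is $A$-adapted, then $\|\check\theta\|_p\lesssim|\det A|^{1-1/p}$ for all $p$. The reverse inequality holds if also $\theta\ge0$ and $\int\theta\gtrsim|\det A|$. The first claim follows by rescaling, and the second from (F1) with $q=\infty$.

**(F3)** For $p\ge1$ we have $\|\theta(D)g\|_p\le\|\check\theta\|_1\|g\|_p$. If $p<1$ and both $\theta$ and $\hat g$ are supported in translates of $CAB$, then $\|\theta(D)g\|_p\lesssim|\det A|^{1/p-1}\|\check\theta\|_p\|g\|_p$ [V, Thm. 3.4].

**(F4)** For finitely many Schwartz functions $g_n$ and $0<p\le\infty$,
$$\Big\|\sum_ng_n(\cdot-x_n)\Big\|_p\longrightarrow\|(\|g_n\|_p)_n\|_{\ell^p}\qquad\text{as }\min_{n\ne n'}|x_n-x_{n'}|\to\infty$$
[V, Lemma 6.5]. We call points *far apart* if the finitely many quantities under consideration are within a factor $2$ of their limits. We write $\bigoplus g_n$ for a sum of translates by such points.

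**(F5)** Suppose that the supports of the functions $\theta_k$ have bounded overlap and that $\sup_k\|\check\theta_k\|_1<\infty$. Then, for $1\le p\le\infty$,
$$\big\|(\|\theta_k(D)g\|_p)_k\big\|_{\ell^{\max\{p,p'\}}}\lesssim\|g\|_p,\qquad\Big\|\sum_k\theta_k(D)g_k\Big\|_p\lesssim\big\|(\|g_k\|_p)_k\big\|_{\ell^{\min\{p,p'\}}}.$$
This follows by interpolation between $p=1,2,\infty$; compare [V, Lemmas 5.1 and 5.2].

Let $\Phi_i=\sum_{k\in i^{2*}}\varphi_k$. This function is nonnegative, $T_i$-adapted, and equal to $1$ on $Q_i^*$. Define $\Psi_j$ in the same way. Moderateness of $v$ gives
$$\big\|(v_j\|\Psi_j(D)f\|_{p_2})_j\big\|_{\ell^{q_2}}\lesssim\|f\|_{\mathcal P}. \tag{2.1}$$
For a finite family with $\operatorname{supp}\hat g_i\subset Q_i^{2*}$, (F2) and (F3) give $\|\varphi_k(D)\sum_ig_i\|_{p_1}\lesssim\sum_{i\in k^{3*}}\|g_i\|_{p_1}$. Hence
$$\Big\|\sum_ig_i\Big\|_{\mathcal Q}\lesssim\big\|(w_i\|g_i\|_{p_1})_i\big\|_{\ell^{q_1}}. \tag{2.2}$$

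Suppose that $\mathcal O=\mathcal O'$ and $\|f\|_{\mathcal Q}<\infty$, and put $f_F=\sum_{i\in F}\varphi_i(D)f$ for finite $F\subset I$. Then $\|f_F\|_{\mathcal Q}\lesssim\|f\|_{\mathcal Q}$ by (2.2). For each $j$ we have $\psi_j(D)f_F=\psi_j(D)f$ once $F$ is large. So $\mathfrak C<\infty$ is equivalent to the continuous inclusion, as claimed in §1.1.

The set $Q_i\cap P_j$ may be very small. The next lemma shows that $\mu_{ij}$ is nevertheless the relevant volume.

**Lemma 6.** *For $(i,j)\in E$ there is a matrix $A_{ij}$ with $\det A_{ij}\approx\mu_{ij}$ such that:*

- *(a) $\varphi_i\psi_j$, $\Phi_i\psi_j$ and $\Phi_i\Psi_j$ are $A_{ij}$-adapted, and $|Q_i\cap P_j|\lesssim\mu_{ij}$;*
- *(b) there is an $A_{ij}$-adapted function $0\le\gamma_{ij}\le1$, supported in $Q_i^*\cap P_j^*$, with $\int\gamma_{ij}\approx\mu_{ij}$.*

*Consequently $\|\check\gamma_{ij}\|_p\approx\|(\Phi_i\Psi_j)^\vee\|_p\approx\mu_{ij}^{1-1/p}$ for all $p$.*

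*Proof.* Let $A=A_{ij}$ be the positive definite matrix with $|A^{-1}\xi|^2=|T_i^{-1}\xi|^2+|S_j^{-1}\xi|^2$. Then
$$AB\subset T_iB\cap S_jB\subset\sqrt2AB.$$
In particular $\|T_i^{-1}A\|\le1$ and $\|S_j^{-1}A\|\le1$. Fix $\xi_0\in Q_i\cap P_j$. The set $Q_i\cap P_j$ and the supports of the products in (a) lie in $\xi_0+C(T_iB\cap S_jB)$. The chain rule gives the derivative bounds. This proves (a).

For some $k\in i^*$ we have $\xi_0\in T_kQ_k''+b_k$. Only finitely many pairs $(Q_k',Q_k'')$ occur, and $\|T_k^{-1}T_i\|\lesssim1$. Hence $\xi_0+\varepsilon T_iB\subset Q_k\subset Q_i^*$ for a uniform $\varepsilon>0$. The same argument applies to $\mathcal P$, so $\xi_0+\varepsilon AB\subset Q_i^*\cap P_j^*$. Let $\gamma_{ij}$ be a fixed bump function rescaled to this ellipsoid. The last assertion follows from (F2), because $\Phi_i\Psi_j\ge\gamma_{ij}$. ∎

## 3. Proof of Theorem 1

### The upper bound

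Let $\hat f$ have compact support in $\mathcal O$, with $\|f\|_{\mathcal Q}<\infty$. For $(i,j)\in E$ put
$$f_{ij}=(\psi_j\varphi_i)(D)f,\qquad a_{ij}=w_i\,(\mu_{ij}/|Q_i|)^{(1/p_1-1)_+}\|f_{ij}\|_{p_1}.$$
Both are zero off $E$. First,
$$\|(a_{ij})_j\|_{\ell^s}\lesssim w_i\|\varphi_i(D)f\|_{p_1}. \tag{3.1}$$
For $p_1\ge1$ this is (F5). For $p_1<1$ we have $s=\infty$, and (F3) with $\theta=\Phi_i\psi_j$ and $A=T_i$ gives
$$\|f_{ij}\|_{p_1}\lesssim|Q_i|^{1/p_1-1}\mu_{ij}^{1-1/p_1}\|\varphi_i(D)f\|_{p_1}.$$
Second, (F1) and Lemma 6(a) give
$$v_j\|f_{ij}\|_{p_2}\lesssim m_{ij}a_{ij}. \tag{3.2}$$
Third,
$$\Big\|\sum_if_{ij}\Big\|_{p_2}\lesssim\big\|(\|f_{ij}\|_{p_2})_i\big\|_{\ell^r}. \tag{3.3}$$
For $p_2\ge1$ this is (F5) with $\theta_i=\Phi_i$. For $p_2<1$ it is the $p_2$-triangle inequality. Since $\psi_j(D)f=\sum_if_{ij}$, we conclude that
$$\|f\|_{\mathcal P}\lesssim\|ma\|_{\ell^{q_2}_j\ell^r_i}\le K(s,r)\|a\|_{\ell^{q_1}_i\ell^s_j}\lesssim K(s,r)\|f\|_{\mathcal Q}.$$

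If $K(s,r)<\infty$, these estimates also show that $\sum_if_{ij}$ converges in $L^{p_2}$ for every $f$ with $\|f\|_{\mathcal Q}<\infty$, because $r<\infty$. So the map $\hat f\mapsto\sum_i\varphi_i\hat f$, which [V] uses when $\mathcal O\ne\mathcal O'$, is bounded on the whole space.

### The lower bound

Let $a\ge0$ be finitely supported in $E$. By (2.1), it suffices to find $f$ with $\hat f\in C_c^\infty(\mathcal O)$ such that
$$\|f\|_{\mathcal Q}\lesssim\|a\|_{\ell^{q_1}_i\ell^{s_*}_j},\qquad v_j\|\Psi_j(D)f\|_{p_2}\gtrsim\|(m_{ij}a_{ij})_i\|_{\ell^{r_*}}\quad\text{for all }j. \tag{3.4}$$
The second condition is nontrivial for only finitely many $j$.

**The case $p_1>1$.** Let
$$f=\sum_ig_i,\qquad g_i=w_i^{-1}\sum_ja_{ij}\,\mu_{ij}^{1/p_1-1}\,\check\gamma_{ij}(\cdot-x_{ij}).$$
If $p_2<\infty$, take all the points $x_{ij}$ far apart. If $p_2=\infty$, take $x_{ij}=x_j$ with the points $x_j$ far apart. In both cases the translations within a single $g_i$ are far apart. Thus $w_i\|g_i\|_{p_1}\lesssim\|(a_{ij})_j\|_{\ell^{p_1}}$, and (2.2) gives the first half of (3.4).

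If $p_2<\infty$, apply (F4) to $\Psi_j(D)f$ and keep only the terms with second index $j$. For these terms $\Psi_j\gamma_{ij}=\gamma_{ij}$. Hence
$$\|\Psi_j(D)f\|_{p_2}\gtrsim\big\|(w_i^{-1}a_{ij}\mu_{ij}^{1/p_1-1/p_2})_i\big\|_{\ell^{p_2}}.$$
If $p_2=\infty$, then as the points separate,
$$\Psi_j(D)f(x_j)\longrightarrow\sum_iw_i^{-1}a_{ij}\mu_{ij}^{1/p_1-1}\int\gamma_{ij}\ \approx\ \sum_iw_i^{-1}a_{ij}\mu_{ij}^{1/p_1}.$$
This proves the second half of (3.4).

**The case $p_1\le1$.** Here $m_{ij}=v_jw_i^{-1}|Q_i|^{1/p_1-1}\mu_{ij}^{1-1/p_2}$ on $E$. Put $a_i=\max_ja_{ij}$ and
$$f=\sum_iw_i^{-1}a_i\,|Q_i|^{1/p_1-1}\,\check\Phi_i(\cdot-x_i).$$
The first half of (3.4) follows from (F2) and (2.2). If $p_2<\infty$, take the $x_i$ far apart, and use (F4) together with $\|(\Phi_i\Psi_j)^\vee\|_{p_2}\approx\mu_{ij}^{1-1/p_2}$ on $E$. If $p_2=\infty$, take all $x_i=0$. Then every term of $\Psi_j(D)f(0)$ is nonnegative, and $\int\Phi_i\Psi_j\gtrsim\mu_{ij}$ on $E$. In both cases the second half of (3.4) follows. ∎

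## 4. Proof of Theorem 2

We show that the two discrete constants in Theorem 1 are comparable under (A) and (B). In this section $m$ may be any nonnegative matrix. Let $K(0,\rho)$ be the least constant in (1.1) for arrays with at most one nonzero entry in each row $i$. For such arrays the right side of (1.1) does not involve $\sigma$. Hence $K(0,\rho)\le K(\sigma,\rho)$ for every $\sigma$.

**Lemma 7.** *The following hold, with constants that depend only on the exponents.*

- *(a) If $q_1\le\min\{q_2,\rho\}$, then $K(\sigma,\rho)=\sup_i\|(m_{ij})_j\|_{\ell^u}$, where $1/u=(1/q_2-1/\sigma)_+$.*
- *(b) If $q_2\ge\max\{q_1,\sigma\}$, then $K(\sigma,\rho)=\sup_j\|(m_{ij})_i\|_{\ell^u}$, where $1/u=(1/\rho-1/q_1)_+$.*
- *(c) If $q_2\le q_1<\rho<\infty$, then $K(\sigma,\rho)\lesssim K(\sigma,\infty)$.*
- *(d) If $\rho\le\sigma<q_2<\infty$, then $K(\sigma,\rho)\lesssim K(0,\rho)$.*

*Proof.* The lower bounds in (a) and (b) follow by testing on one row and on one column, respectively. For the upper bound in (a), Minkowski's inequality gives
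$$\|ma\|_{\ell^{q_2}_j\ell^\rho_i}\le\|ma\|_{\ell^{q_2}_j\ell^{q_1}_i}\le\|ma\|_{\ell^{q_1}_i\ell^{q_2}_j},$$
and we apply Hölder's inequality in $j$. For the upper bound in (b), apply Hölder's inequality in $i$ and then use
$$\|a\|_{\ell^{q_2}_j\ell^{q_1}_i}\le\|a\|_{\ell^{q_1}_i\ell^{q_2}_j}\le\|a\|_{\ell^{q_1}_i\ell^\sigma_j}.$$

For (c) and (d), let $a$ be finitely supported. Discard its zero rows and put $x_i=\|(a_{ij})_j\|_{\ell^\sigma}$.

(c) Let $Z_i$ be independent exponential random variables of mean $1$, and let $X_i=Z_i^{-1/\rho}$. For $c_i\ge0$,
$$\mathbb P\big(\max_ic_iX_i\le y\big)=\exp\big(-\|c\|_{\ell^\rho}^\rho\,y^{-\rho}\big).$$
So $\max_ic_iX_i$ has the same law as $\|c\|_{\ell^\rho}X$, where $X$ is a copy of $X_i$. Also $\mathbb EX^q=\Gamma(1-q/\rho)<\infty$ for $q<\rho$. Apply (1.1) with inner exponent $\infty$ to the array $(X_ia_{ij})$, and use Jensen's inequality with $q_2\le q_1$:
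$$\mathbb E X^{q_2}\,\|ma\|^{q_2}_{\ell^{q_2}_j\ell^\rho_i}=\mathbb E\,\|(m_{ij}X_ia_{ij})\|_{\ell^{q_2}_j\ell^\infty_i}^{q_2}\le K(\sigma,\infty)^{q_2}\Big(\mathbb EX^{q_1}\sum_ix_i^{q_1}\Big)^{q_2/q_1}.$$

(d) Put $\beta_{ij}=(a_{ij}/x_i)^\sigma$, so that $\sum_j\beta_{ij}=1$. Let $Z_j$ be independent exponential random variables of mean $1$. Let $\pi(i)$ be the index $j$ with $\beta_{ij}>0$ that minimizes $Z_j/\beta_{ij}$. The array $\tilde a_{ij}=x_i\mathbf 1_{\pi(i)=j}$ has one nonzero entry in each row, and the same row norms as $a$. For $0<z\le\beta_{ij}$,
$$\mathbb P(\pi(i)=j\mid Z_j=z)=\exp\big(-z(1-\beta_{ij})/\beta_{ij}\big)\ge e^{-1}.$$
Let $F_j(z)=\sum_{i:\,\beta_{ij}\ge z}(m_{ij}x_i)^\rho$. Since $q_2/\rho>1$, Jensen's inequality conditional on $Z_j$ gives
$$\mathbb E\,\|(m_{ij}\tilde a_{ij})_i\|_{\ell^\rho}^{q_2}\ge\int_0^1\big(e^{-1}F_j(z)\big)^{q_2/\rho}e^{-z}\,dz.$$
On the other hand,
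$$\|(m_{ij}a_{ij})_i\|^\rho_{\ell^\rho}=\sum_i(m_{ij}x_i)^\rho\beta_{ij}^{\rho/\sigma}=\frac\rho\sigma\int_0^1F_j(z)\,z^{\rho/\sigma-1}\,dz\lesssim\|F_j\|_{L^{q_2/\rho}(0,1)}.$$
The last step is Hölder's inequality, which applies because $1-\rho/\sigma<1-\rho/q_2$. Raise this to the power $q_2/\rho$ and sum over $j$:
$$\|ma\|_{\ell^{q_2}_j\ell^\rho_i}^{q_2}\lesssim\mathbb E\,\|m\tilde a\|^{q_2}_{\ell^{q_2}_j\ell^\rho_i}\le K(0,\rho)^{q_2}\|x\|_{\ell^{q_1}}^{q_2}.\qquad∎$$

*Proof of Theorem 2.* We first show that $K(s,r)\lesssim K(s_*,r)$. We have $s_*=s$ unless $1<p_1<2$. In that case $s_*<s=p_1'$, and (B) leaves two possibilities. If $q_2\ge\max\{q_1,s\}$, then Lemma 7(b) gives $K(s,r)=K(s_*,r)$. If $s<q_2<q_1$, then Lemma 7(d) gives $K(s,r)\lesssim K(0,r)\le K(s_*,r)$.

Next we show that $K(s_*,r)\lesssim K(s_*,r_*)$. We have $r_*=r$ unless $2<p_2<\infty$. In that case $r_*>r=p_2'$, and (A) leaves two possibilities. If $q_1\le\min\{q_2,r\}$, then Lemma 7(a) gives equality. If $q_2<q_1<r$, then Lemma 7(c) gives $K(s_*,r)\lesssim K(s_*,\infty)\le K(s_*,r_*)$.

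Theorem 1 now gives $\mathfrak C\approx K(s,r)$. ∎

## 5. Proof of Theorem 3

If (A) or (B) fails, then one of the following four cases occurs.

- **A1:** $2<p_2<\infty$ and $q_1>r$.
- **B1:** $1<p_1<2$ and $q_2<s$.
- **A2:** $2<p_2<\infty$, $q_2<q_1=r$, and $p_1\notin(1,2)$.
- **B2:** $1<p_1<2$, $s=q_2<q_1$, and $p_2\notin(2,\infty)$.

Indeed, if only the last condition of A2 fails, we are in case B1. If only the last condition of B2 fails, we are in case A1.

One of our coverings consists of congruent cubes, with a weight that singles out long arithmetic progressions. A small perturbation turns these progressions into Sidon sets. The other covering consists of thin boxes arranged in dyadic trees. The trees are needed for the endpoint cases A2 and B2.

### 5.1 The coverings

For $n\ge100$ put
$$L=L_n=\lfloor n/4\rfloor,\qquad N=N_n=2^L,\qquad W=W_n=2^{n-L}\ge N^3.$$
For $l\in\mathbb Z$ put $\lambda(l)=L-\operatorname{dist}(l,2L\mathbb Z)\in\{0,\dots,L\}$. Tile the $n$-th *slab* $[2^n,2^{n+1}]\times\mathbb R^{d-1}$ by the boxes
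$$\big(2^n+2^{\lambda(l)}W\,[y,y+1]\big)\times\Big[\frac lL,\frac{l+1}L\Big]\times\Big(z'+\big[-\tfrac12,\tfrac12\big]^{d-2}\Big),$$
where $l\in\mathbb Z$, $z'\in\mathbb Z^{d-2}$, and $y$ is an integer with $0\le y<2^{L-\lambda(l)}$. We say that such a tile lies in *row* $l$ and has *level* $\lambda(l)$. Tile the half-space $\xi_1\le2^{100}$ by unit cubes, and give these level $0$.

Let $\mathcal V=(V_j)$ consist of the interiors of all tiles, each dilated by $9/8$ about its centre. Write $\lambda_j$ for the level of $V_j$. Two intersecting boxes come from the same slab or from adjacent slabs, where the half-space counts as adjacent to the first slab. At every point $\xi$ of a box from the $n$-th slab,
$$\lambda_j=L_n\big(1-\operatorname{dist}(\xi_2,2\mathbb Z)\big)+O(1).$$
Hence intersecting boxes have levels that differ by $O(1)$, and comparable side lengths in each direction. By comparing volumes, each box meets boundedly many others. Thus $\mathcal V$ is almost structured.

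Let $\mathcal U$ consist of the cubes $U_k=k+(-\frac34,\frac34)^d$, $k\in\mathbb Z^d$. For $0\le\nu<N$ define the integers
$$c_{n,\nu}=2^n+\big(\nu+\tfrac1{64}\big)W.$$
Define $\eta:\mathbb R\to\mathbb R$ as follows. It equals $4\nu^2$ where $|x-c_{n,\nu}|\le W/400$. It vanishes outside the union of the intervals $|x-c_{n,\nu}|<W/100$. It is linear in between. Its slope is at most $600/N<1/10$. Put
$$\tilde U_k=U_k+\eta(k_1)e_1.$$
Consecutive centres in the first coordinate are now between $0.9$ and $1.1$ apart. So $\tilde{\mathcal U}=(\tilde U_k)$ is almost structured and has the same intersection pattern as $\mathcal U$.

A cube that is moved lies, before and after the move, in a strip $|\xi_1-c_{n,\nu}|<W/100+1$. Within the $n$-th slab, the $\xi_1$-endpoints of the boxes $V_j$ belong to $\frac W{32}\mathbb Z\cup\{2^{100}+\frac1{16}\}$, so they avoid these strips. Therefore $\tilde U_k$ meets $V_j$ if and only if $U_k$ does.

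### 5.2 The weights

For $2<p<\infty$ define $\mathsf e(p)$ by $1/\mathsf e(p)=\max\{\frac12,1-\frac2p\}$. Then $p'<\mathsf e(p)\le2$. In the A cases put $\tilde r=\mathsf e(p_2)>r$. In the B cases put $\tilde s=\mathsf e(p_1')'$, so that $2\le\tilde s<s$. Let
$$\tau=\min\{1,p_2,q_2\},\qquad\Delta=\min\{1,1/p_1\}-1/p_2.$$
Define two sequences by the following table.

| Case | $\kappa_n$ | $\kappa_n'$ |
|---|---|---|
| A1 | $L^{1/\tau}N^{1/t+(1/\tilde r-1/q_1)_+}$ | $L^{-1/p_1}N^{1/t+1/r-1/q_1}$ |
| B1 | $L^{1/\tau}N^{1/t+(1/q_2-1/\tilde s)_+}$ | $N^{1/t+1/q_2-1/s}$ |
| A2, B2 | $(NL)^{1/t}$ | $(NL)^{1/t}L^{1/r-1/s}$ |

In every case $\kappa_n'/\kappa_n\to\infty$. Choose indices $n_y$ with $\kappa'_{n_y}/\kappa_{n_y}\ge4^y$ for $y=1,2,\dots$, and put
$$\vartheta_n=\sum_{y\ge1}2^{-y-|n-n_y|},\qquad\omega_n=\vartheta_nL^\Delta/\kappa_n.$$
Then
$$\omega_{n+1}\approx\omega_n,\qquad\sum_n\vartheta_n^\tau<\infty,\qquad\sup_n\vartheta_n\kappa_n'/\kappa_n=\infty. \tag{5.1}$$

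Assign $k\in\mathbb Z^d$ to the pair $(n,\nu)$ with $2^n+\nu W\le k_1<2^n+(\nu+1)W$. If $k_1<2^{100}$, assign it to $(100,0)$. Its *offset* is $z=k-c_{n,\nu}e_1$. Write $\langle z\rangle=1+|z|$, fix $b>1+d/\tau$, and put
$$u_k=\omega_n\langle z\rangle^{-b},\qquad h_j=2^{\lambda_j/t}.$$
Both weights are moderate. For $u$, note that $|z_1|\approx W$ on both sides of any place where the assignment changes.

In the A cases take $\mathcal Q=\mathcal U$, $w=1/u$, $\mathcal P=\mathcal V$ and $v=h$. In the B cases take $\mathcal Q=\mathcal V$, $w=1/h$, $\mathcal P=\mathcal U$ and $v=u$. The second pair of coverings is obtained by replacing $\mathcal U$ with $\tilde{\mathcal U}$. Assertions 1 and 2 of the theorem hold by §5.1.

On an edge between $k$ and $j$ we have $\mu\approx1/L$. So in all four cases the corresponding entry of $m$ is comparable to
$$\omega_n\langle z\rangle^{-b}L^{-\Delta}h_j. \tag{5.2}$$

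### 5.3 The embedding holds with $\tilde{\mathcal U}$

Let $G=G_{n,z}$ be the set of those $k$ that have offset $z$ and are assigned to $(n,\nu)$ for some $\nu$. These sets partition $\mathbb Z^d$, and $\#G\le N$. Fix a real $\chi\in C_c^\infty((-1,1)^d)$ that equals $1$ on $[-\frac34,\frac34]^d$. Let $\chi_k$ be its translate to the centre of $\tilde U_k$.

**Improved orthogonality.** We claim that, for $2<p<\infty$,
$$\Big\|\sum_{k\in G}\chi_k(D)g_k\Big\|_p\lesssim\langle z\rangle\big\|(\|g_k\|_p)_{k\in G}\big\|_{\ell^{\mathsf e(p)}},\qquad\big\|(\|\chi_k(D)g\|_{p'})_{k\in G}\big\|_{\ell^{\mathsf e(p)'}}\lesssim\langle z\rangle\|g\|_{p'}. \tag{5.3}$$
The second inequality is dual to the first. If $|z_1|>W/400$, the first follows from the triangle inequality, because $\#G\le N\lesssim\langle z\rangle$.

Otherwise the centres of the cubes are $(c_{n,0}+\nu W+4\nu^2)e_1+z$ for $0\le\nu<N$. Write $F_\nu$ for the corresponding function $\chi_k(D)g_k$. If $\int F_{\nu_1}F_{\nu_2}\overline{F_{\nu_3}F_{\nu_4}}\ne0$, then
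$$\big|W(\nu_1+\nu_2-\nu_3-\nu_4)+4(\nu_1^2+\nu_2^2-\nu_3^2-\nu_4^2)\big|<4.$$
Since $W>8N^2+4$, both brackets vanish, and so $\{\nu_1,\nu_2\}=\{\nu_3,\nu_4\}$. Hence $\|\sum F_\nu\|_4^4\le2(\sum\|F_\nu\|_4^2)^2$. The operator $(g_k)\mapsto\sum\chi_k(D)g_k$ is therefore uniformly bounded from $\ell^2(L^4)$ to $L^4$. It is also uniformly bounded from $\ell^2(L^2)$ to $L^2$ and from $\ell^1(L^\infty)$ to $L^\infty$. Interpolation proves (5.3).

**Reduction to a model matrix.** Let $K_G(\sigma,\rho)$ be the constant in (1.1) for the matrix that equals $h_j$ on the edges between $G$ and $\mathcal V$ and vanishes elsewhere. Write $K_G$ for $K_G(s,\tilde r)$ in the A cases and for $K_G(\tilde s,r)$ in the B cases.

We repeat the proof of the upper bound in §3 for each $G$.

- In the A cases, apply it to $\sum_{k\in G}\varphi_k(D)f$, and replace (3.3) by the first inequality in (5.3).
- In the B cases, apply it to the part of $\|f\|_{\mathcal P}$ indexed by $G$, and replace (3.1) by the second inequality in (5.3). This is possible because $\psi_k=\psi_k\chi_k$.

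By (5.2), the contribution of $G$ is at most a constant times $\omega_n\langle z\rangle^{1-b}L^{-\Delta}K_G\|f\|_{\mathcal Q}$. We show below that
$$K_G\lesssim\kappa_n. \tag{5.4}$$
The $\tau$-triangle inequality and (5.1) then give
$$\mathfrak C^\tau\lesssim\sum_n\vartheta_n^\tau\sum_{z\in\mathbb Z^d}\langle z\rangle^{(1-b)\tau}<\infty.$$

**Proof of (5.4).** The cubes indexed by $G$ share their last $d-1$ coordinates. They meet boxes from at most three slabs, and from $O(1)$ rows of each level. Therefore:

- **(G1)** only levels $\lambda\le L+1$ occur, and each $k\in G$ has $O(1)$ neighbours of each level;
- **(G2)** $O(2^{-\lambda}N)$ boxes of level $\lambda$ have a neighbour in $G$.

All arrays below are supported on the edges between $G$ and $\mathcal V$.

In cases A1 and B1, let $a$ be supported on the boxes of a single level $\lambda$. In case A1, Hölder's inequality, (G2) and (G1) give
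$$\|a\|_{\ell^{q_2}_j\ell^{\tilde r}_k}\lesssim(2^{-\lambda}N)^{1/t}N^{(1/\tilde r-1/q_1)_+}\|a\|_{\ell^{q_1}_j\ell^{q_1}_k}\lesssim(2^{-\lambda}N)^{1/t}N^{(1/\tilde r-1/q_1)_+}\|a\|_{\ell^{q_1}_k\ell^s_j}.$$
In case B1, the same facts give
$$\|a\|_{\ell^{q_2}_k\ell^r_j}\lesssim\|a\|_{\ell^{q_2}_j\ell^{q_2}_k}\lesssim(2^{-\lambda}N)^{1/t}N^{(1/q_2-1/\tilde s)_+}\|a\|_{\ell^{q_1}_j\ell^{\tilde s}_k}.$$
Multiply by $h_j=2^{\lambda/t}$ and add the $O(L)$ levels by the $\tau$-triangle inequality. This proves (5.4) in these two cases.

In cases A2 and B2 we have $t<\infty$. Let $\pi$ assign to each box adjacent to $G$ one of its neighbours in $G$. For $q\in(0,\infty]$ put $H_{k,q}=\|(h_j)_{j\in\pi^{-1}(k)}\|_{\ell^q}$. By (G1) and summation of a geometric series, $H_{k,q}\lesssim\max_{j\in\pi^{-1}(k)}h_j$. By (G2),
$$\sum_kH_{k,q}^t\lesssim\sum_j2^{\lambda_j}\lesssim NL. \tag{5.5}$$

In case A2 we have $q_2<q_1<\tilde r$, so Lemma 7(c) gives $K_G\lesssim K_G(s,\infty)$. Given $a$, let $\pi(j)$ be a neighbour $k$ that maximizes $a_{kj}$, and put $x_k=\sup_ja_{kj}$. Hölder's inequality and (5.5) give
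$$\|ha\|_{\ell^{q_2}_j\ell^\infty_k}\le\|(H_{k,q_2}x_k)_k\|_{\ell^{q_2}}\lesssim(NL)^{1/t}\|x\|_{\ell^{q_1}}.$$

In case B2 we have $r\le\tilde s<q_2<\infty$, so Lemma 7(d) gives $K_G\lesssim K_G(0,r)$. An array admissible for $K_G(0,r)$ has the form $a_{jk}=x_j\mathbf 1_{\pi(j)=k}$. Again by Hölder's inequality and (5.5),
$$\|ha\|_{\ell^{q_2}_k\ell^r_j}\le\big\|\big(H_{k,r}\|x\|_{\ell^{q_1}(\pi^{-1}(k))}\big)_k\big\|_{\ell^{q_2}}\lesssim(NL)^{1/t}\|x\|_{\ell^{q_1}}.$$
This completes the proof of (5.4).

### 5.4 The embedding fails with $\mathcal U$

By (5.1), it suffices to prove that
$$\mathfrak C\gtrsim\omega_nL^{-\Delta}\kappa_n'\qquad\text{for all }n. \tag{5.6}$$
Fix $\phi$ with $0\le\hat\phi\in C_c^\infty(-\frac14,\frac14)$ and $\hat\phi=1$ on $[-\frac18,\frac18]$. For $\hat g\in C_c^\infty(-\frac14,\frac14)$ let
$$f(x)=\Big(\sum_{\nu=0}^{N-1}e^{2\pi ic_{n,\nu}x_1}\Big)\phi(x_1)\,g(x_2)\,\phi(x_3)\cdots\phi(x_d).$$
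With respect to $\mathcal U$, this function has exactly $N$ pieces. Each has offset $0$ and $L^p$ norm comparable to $\|g\|_p$.

The exponent $p$ attached to $\mathcal V$ lies in $(1,\infty)$. By M. Riesz's theorem, indicator functions of axis-parallel boxes are uniformly bounded Fourier multipliers on $L^p$. So we obtain an equivalent quasi-norm if we replace the partition of unity of $\mathcal V$ by the indicators of the tiles.

Put $\hat g_l=\hat g\,\mathbf 1_{[l/L,(l+1)/L]}$. Only the tiles in the $n$-th slab with $z'=0$ carry pieces of $f$. Row $l$ contains $2^{-\lambda(l)}N$ such tiles, and the piece of $f$ in each of them has
$$L^p\text{ norm}\ \approx\ 2^{\lambda(l)/p'}\|g_l\|_p. \tag{5.7}$$
Indeed, $|\sum_{0\le\nu<2^\lambda}e^{2\pi i\nu Wx}|$ is $1$-periodic with $L^p(0,1)$ norm comparable to $2^{\lambda/p'}$. Moreover $\sum_{y\in\mathbb Z}|\phi(x+y)|^p\approx1$, since $\operatorname{Re}\phi>0$ on $[-\frac12,\frac12]$.

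Define $\theta_l$ by $\hat\theta_l(\xi)=\hat\phi(L\xi-l-\frac12)$. Its spectrum lies in row $l$, and $\|\theta_l\|_p\approx L^{1/p-1}$ for every $p$. Let $\mathcal L$ be the set of integers $l$ with $0\le l\le L/8-1$, so that $\#\mathcal L\approx L$.

**Cases A1 and B1.** Take $g=\theta_0$. Since $\lambda(0)=L$, only one tile occurs. In case A1,
$$\|f\|_{\mathcal Q}\approx\omega_n^{-1}N^{1/q_1}L^{1/p_1-1},\qquad\|f\|_{\mathcal P}\approx N^{1/t+1/r}L^{1/p_2-1}.$$
In case B1,
$$\|f\|_{\mathcal Q}\approx N^{-1/t+1/s}L^{1/p_1-1},\qquad\|f\|_{\mathcal P}\approx\omega_nN^{1/q_2}L^{1/p_2-1}.$$
Both give (5.6).

**Case A2.** Take $g=\bigoplus_{l\in\mathcal L}\theta_l$ if $p_1\ge2$, and $g=\phi$ if $p_1\le1$. In both cases
$$\|g\|_{p_1}\approx L^{1/s+\min\{1,1/p_1\}-1},\qquad\|g_l\|_{p_2}\approx L^{1/p_2-1}\quad(l\in\mathcal L).$$
Also $\|f\|_{\mathcal Q}\approx\omega_n^{-1}N^{1/q_1}\|g\|_{p_1}$. Since $1/t+1/r=1/q_2$, (5.7) gives
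$$\|f\|_{\mathcal P}\approx N^{1/q_2}\big\|(\|g_l\|_{p_2})_l\big\|_{\ell^{q_2}}\gtrsim(NL)^{1/q_2}L^{1/p_2-1}.$$
Hence $\mathfrak C\gtrsim\omega_nL^{-\Delta}N^{1/t}L^{1/q_2-1/s}$. This is (5.6), because $q_1=r$.

**Case B2.** Take $g=\bigoplus_{l\in\mathcal L}\theta_l$ if $p_2\le2$, and $g=\sum_{l\in\mathcal L}\theta_l$ if $p_2=\infty$. In both cases $\|g\|_{p_2}\approx L^{1/r+1/p_2-1}$ and $\|f\|_{\mathcal P}\approx\omega_nN^{1/q_2}\|g\|_{p_2}$. Since $1/s-1/t=1/q_1$, (5.7) gives
$$\|f\|_{\mathcal Q}\approx N^{1/q_1}\big\|(\|g_l\|_{p_1})_l\big\|_{\ell^{q_1}}\approx(NL)^{1/q_1}L^{1/p_1-1}.$$
Hence $\mathfrak C\gtrsim\omega_nL^{-\Delta}N^{1/t}L^{1/r-1/q_1}$. This is (5.6), because $q_2=s$. Theorem 3 is proved. ∎

**Remark.** Cases A1 and B1 do not need the trees. Tile the $n$-th slab instead by the boxes $[2^n,2^{n+1}]\times(z'+[-\frac12,\frac12]^{d-1})$, all of level $L$. Then $\mu\approx1$, and (G1) and (G2) still hold. The proof applies with $\Delta=0$ and $g=\phi$, in every dimension $d\ge1$. Now $\mathcal U$ and $\tilde{\mathcal U}$ are almost subordinate to $\mathcal V$. This confirms Voigtlaender's doubt [V, §1.3] that the gap between his necessary and sufficient conditions can be removed in general.

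## 6. Proofs of Theorem 4 and Corollary 5

### Local geometry

Fix $k$. Say that a set is *near $k$* if it lies in $R_k^{n*}$, where $n$ is independent of $k$ and may be increased finitely many times. By (i), any $Q_i$ or $P_j$ that meets a set near $k$ is itself near $k$. Two intersecting sets of $\mathcal R$ meet a common $Q_i$ and a common $P_j$. So, by (ii), the four quantities listed there are essentially constant near $k$.

Write $w$ and $v$ for the weights of the chosen sets $Q_i$ and $P_j$. Define $N$, $M$ and $\mu$ by
$$|Q_i|=M\mu,\qquad|P_j|=N\mu,\qquad|R_k|=NM\mu.$$
Then $\kappa_k=(v/w)\,\mu^{1/p_1-1/p_2}N^{\mathfrak a}M^{\mathfrak b}$.

For invertible $T$ and $S$ we have $|TB\cap SB|\,|TB+SB|\approx|\det T||\det S|$. To see this, reduce by a linear map to the case where $T$ is the identity and $S$ is diagonal. For every edge near $k$, (i) and (iii) give
$$|T_iB+S_jB|\approx|Q_i+P_j|\approx|R_k|.$$
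Hence $\mu_{ij}\approx\mu$ for these edges.

Let $J(k)=\{j:P_j\cap R_k\ne\emptyset\}$ and $E_k=\{(i,j)\in E:j\in J(k)\}$. Let $I(k)$ be the set of indices $i$ that occur in $E_k$. We have the following counts.

- There are $O(N)$ sets $Q_i$ and $O(M)$ sets $P_j$ near $k$, by bounded overlap.
- $\#J(k)\approx M$, because these sets cover $R_k$.
- Every $j\in J(k)$ has $\approx N$ neighbours, because $|P_j|\le\sum_i|Q_i\cap P_j|$ and each term is $O(\mu)$.
- Consequently $\#E_k\approx NM$, and some $i_0\in I(k)$ has $\approx M$ neighbours in $J(k)$.

Fix also some $j_0\in J(k)$.

### The upper bound

Let $a$ be an array on $I(k)\times J(k)$. Hölder's inequality, and Minkowski's inequality with $r\le s$, give
$$\|a\|_{\ell^{q_2}_j\ell^r_i}\lesssim M^{(1/q_2-1/s)_+}\|a\|_{\ell^r_i\ell^s_j}\lesssim M^{(1/q_2-1/s)_+}N^{(1/r-1/q_1)_+}\|a\|_{\ell^{q_1}_i\ell^s_j}.$$
On $E_k$ we have $m_{ij}\approx(v/w)\mu^{1/p_1-1/p_2}M^{(1/p_1-1)_+}$. Moreover,
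$$\mathfrak a=(1/r-1/q_1)_+,\qquad\mathfrak b=(1/q_2-1/s)_++(1/p_1-1)_+.$$
So the restriction of $m$ to $E_k$ satisfies (1.1), for $(\sigma,\rho)=(s,r)$, with constant $O(\kappa_k)$. Every $j$ belongs to some $J(k)$, and every $i$ belongs to boundedly many $I(k)$. Hölder's inequality in $k$ gives $K(s,r)\lesssim\|\kappa\|_{\ell^t}$. By Theorem 1, $\mathfrak C\lesssim\|\kappa\|_{\ell^t}$.

### The lower bound

Let $\Theta$ be a sum of boundedly many partition functions of $\mathcal R$, supported near $k$, that equals $1$ on the supports of all $\Psi_j$ with $j\in J(k)$. The following table lists functions $f$ with spectrum near $k$ such that
$$\|f\|_{\mathcal Q}\lesssim w\mu^{1-1/p_1}X,\qquad\big\|(v_j\|\Psi_j(D)f\|_{p_2})_{j\in J(k)}\big\|_{\ell^{q_2}}\gtrsim v\mu^{1-1/p_2}Y. \tag{6.1}$$
Here $N'\in\{1,N\}$ and $M'\in\{1,M\}$ may be chosen freely.

| $f$ | $X$ | $Y$ |
|---|---|---|
| $\bigoplus\check\gamma_{ij}$ | $(N')^{1/q_1}(M')^{1/p_1}$ | $(M')^{1/q_2}(N')^{1/p_2}$ |
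| $\bigoplus\check\Phi_i$ | $(N')^{1/q_1}M^{1-1/p_1}$ | $M^{1/q_2}(N')^{1/p_2}$ |
| $\bigoplus\check\Psi_j$ | $N^{1/q_1}(M')^{1/p_1}$ | $(M')^{1/q_2}N^{1-1/p_2}$ |
| $\check\Theta$ | $N^{1/q_1}M^{1-1/p_1}$ | $M^{1/q_2}N^{1-1/p_2}$ |

We specify the sums and verify each line.

1. Sum over one edge of $E_k$, over the edges at $j_0$, over the edges of $E_k$ at $i_0$, or over all of $E_k$. These choices correspond to $(N',M')=(1,1)$, $(N,1)$, $(1,M)$ and $(N,M)$. The bounds follow from (2.2), (F4) and Lemma 6, as in §3.
2. Sum over $\{i_0\}$ or over $I(k)$. Use (2.2) with $\|\check\Phi_i\|_{p_1}\approx(M\mu)^{1-1/p_1}$. Use (F4) with $\|(\Phi_i\Psi_j)^\vee\|_{p_2}\approx\mu^{1-1/p_2}$ on $E_k$.
3. Sum over $\{j_0\}$ or over $J(k)$. Expanding $\Psi_j$ and using Lemma 6(a) gives $\|(\varphi_i\Psi_j)^\vee\|_{p_1}\lesssim\mu^{1-1/p_1}$, and only $O(N)$ indices $i$ occur. By (F2), $\|(\Psi_j^2)^\vee\|_{p_2}\approx(N\mu)^{1-1/p_2}$. Now apply (F4) on both sides.
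4. By (F2) and (F3), $\|\Theta(D)\check\varphi_i\|_{p_1}\lesssim\|\check\varphi_i\|_{p_1}\lesssim(M\mu)^{1-1/p_1}$, and only $O(N)$ indices $i$ occur. Also $\Psi_j\Theta=\Psi_j$ for $j\in J(k)$.

The nine resulting ratios $Y/X$ are exactly the numbers $N^xM^y$, where $x$ is one of the three terms in the definition of $\mathfrak a$ and $y$ is one of the three terms in the definition of $\mathfrak b$. One of them is $N^{\mathfrak a}M^{\mathfrak b}$. After normalizing, we obtain $f_k$ with $\|f_k\|_{\mathcal Q}\le1$ for which the second quantity in (6.1) is $\gtrsim\kappa_k$.

Choose $n$ so that $R_k^{n*}$ contains the supports of the $\Psi_j$ with $j\in J(k)$, and every $Q_i$ that meets the spectrum of $f_k$. Each $R_k^{n*}$ meets boundedly many of the others. So the indices $k$ split into finitely many classes, within each of which these sets are pairwise disjoint.

Let $f=\sum c_kf_k$ be a finite sum within one class. Then $\|f\|_{\mathcal Q}\le\|c\|_{\ell^{q_1}}$, and (2.1) gives $\|f\|_{\mathcal P}\gtrsim\|(c_k\kappa_k)\|_{\ell^{q_2}}$. Taking the supremum over $c$ and adding the classes gives $\|\kappa\|_{\ell^t}\lesssim\mathfrak C$. Theorem 4 is proved. ∎

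### Proof of Corollary 5

By [BV], $\mathcal W^{p,q}_{s_0}(\alpha,\beta)$ is the decomposition space of an almost structured covering $\mathcal Q^{(\alpha,\beta)}$ of $\mathbb R^2$. Apart from one low-frequency set, this covering has $\approx2^{n(2-\alpha-\beta)}$ rectangles in each generation $n\ge1$. On these rectangles $1+|\xi|\approx2^n$. They have radial length $\approx2^{n\alpha}$, transversal width $\approx2^{n\beta}$, and weight $\approx2^{ns_0}$.

Apply Theorem 4 with $\mathcal R=\mathcal Q^{(\alpha,\beta)}$, where $\alpha=\max\{\alpha_1,\alpha_2\}$ and $\beta=\max\{\beta_1,\beta_2\}$. Intersecting sets have generations that differ by $O(1)$. This gives (ii).

For (i), fix a rectangle of generation $n$ in $\mathcal Q$ or $\mathcal P$. The sets of $\mathcal R$ that meet it lie in a polar box of radial extent $O(2^{n\alpha})$ and angular extent $O(2^{n(\beta-1)})$. This box has area $O(2^{n\delta})$, and each of these sets has area $\approx2^{n\delta}$. So there are boundedly many of them. Since the rectangle is connected, it lies in a cluster of $\mathcal R$ of bounded order.

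For (iii), suppose first that both maxima are attained by the same covering. Then $Q_i+P_j$ contains a translate of a set of area $\approx2^{n\delta}$. Otherwise, one of the two sets contains a segment of length $\gtrsim2^{n\alpha}$, and the other contains a disc of radius $\gtrsim2^{n\beta}$. Again $|Q_i+P_j|\gtrsim2^{n\delta}$.

In generation $n$ there are $\approx2^{n(2-\delta)}$ indices $k$. For each of them $\kappa_k\approx2^{n\epsilon}$, where
$$\epsilon=s_2-s_1+(\delta_1+\delta_2-\delta)\Big(\frac1{p_1}-\frac1{p_2}\Big)+(\delta-\delta_1)\mathfrak a+(\delta-\delta_2)\mathfrak b.$$
If $q_1\le q_2$, then $t=\infty$, and $\kappa\in\ell^t$ exactly when $\epsilon\le0$. If $q_1>q_2$, then $\kappa\in\ell^t$ exactly when $\epsilon+(2-\delta)/t<0$. ∎
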